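\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\haus}{\mathcal H}
\newcommand{\lcal}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Summability of transport densities on arbitrary domains]{Summability of transport densities with a Dirichlet boundary: characterization of the domains and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Monge problem with source $f$ in a bounded open set $\Omega\subset\R^d$ whose boundary can absorb or supply mass for free. Dweik and Santambrogio proved that the transport density $\sigma$ is in $L^p$ whenever $f$ is, if $\Omega$ satisfies a uniform exterior ball condition. We determine all the open sets for which this implication holds. For all $1\le p\le q\le\infty$, the best constant in $\|\sigma\|_{L^p}\le C\|f\|_{L^q}$ equals, up to dimensional factors, a Lebesgue norm of an explicit function of the distance to the boundary and its Hessian. For $p=q=\infty$, it is finite exactly when the projection of the Lebesgue measure onto $\partial\Omega$ has bounded density with respect to $\haus^{d-1}$. Under the exterior ball condition we find the optimal constant, for every $p$ and for signed sources. Finally, we give examples showing that this condition is not necessary, even among Lipschitz domains, and that no $C^{1,\alpha}$ regularity with $\alpha<1$ can replace it.
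\end{abstract}
\maketitle

\section{Introduction}

The transport density of the Monge problem measures the traffic created at each point when mass is moved along segments in the cheapest way. If the boundary of a bounded open set $\Omega\subset\R^d$, $d\ge2$, can absorb or supply mass at no cost, the transport density $\sigma$ and a potential $u$ solve
\begin{equation}\label{MK}
\begin{cases}
-\nabla\cdot(\sigma\nabla u)=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
|\nabla u|\le1&\text{in }\Omega,\\
|\nabla u|=1&\sigma\text{-a.e.}
\end{cases}
\end{equation}
This system describes optimal distributions of a conducting material \cite{BB}, and also sandpiles on a table, where $\sigma$ is the thickness of the rolling layer \cite{CC}. When $f\ge0$, one can take for $u$ the distance $\delta$ to the boundary, and each point $x$ sends its mass to the nearest boundary point $P(x)$. We ask for which $\Omega$ there is a constant $C$ such that
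\begin{equation}\tag{$E_p$}\label{Ep}
\|\sigma\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}\qquad\text{for all }f\in L^p(\Omega).
\end{equation}

The transport density between two $L^p$ densities is in $L^p$, and for $p<d':=d/(d-1)$ it suffices that one of the two measures be in $L^p$ \cite{DP,DEP,San}. For $p\ge d'$, the singularity of the target $P_\#f$ becomes an obstacle. Dweik and Santambrogio \cite{DS} removed it by reflecting the source across the boundary. They obtained \eqref{Ep} for $f\ge0$ and all $p$ when $\Omega$ satisfies an exterior ball condition of radius $r>0$, with a constant depending on $d$, $r$ and the diameter. Dweik then treated signed sources and boundary costs \cite{D1}, and Riemannian metrics \cite{D2}. These three papers all assume a uniform exterior ball condition. To our knowledge, neither a necessary and sufficient condition nor the optimal constant was known.

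In this paper we find both. The distance $\delta$ is twice differentiable almost everywhere in any open set, so we can define
\begin{equation}\label{W}
W_p(x):=\delta(x)\left(\int_0^1\det\big(\Id-s\,\delta(x)D^2\delta(x)\big)^{1-p}\dd s\right)^{1/p}\in(0,+\infty]
\end{equation}
for $1\le p<\infty$, together with its limit
$$W_\infty:=\delta\max\{1,1/J\},\qquad J:=\det(\Id-\delta D^2\delta).$$
Our main result, Theorem \ref{main}, states that for every bounded open set and all $1\le p\le q\le\infty$,
$$c_d\|W_p\|_{L^m(\Omega)}\le\sup_{f\ne0}\frac{\|\sigma\|_{L^p(\Omega)}}{\|f\|_{L^q(\Omega)}}\le C_d\|W_p\|_{L^m(\Omega)},\qquad \frac1m=\frac1p-\frac1q.$$
Hence \emph{\eqref{Ep} holds if and only if $W_p$ is essentially bounded}. For $p=\infty$ this is equivalent to the condition
$$|P^{-1}(F)|\le C\,\haus^{d-1}(F)\qquad\text{for all Borel sets }F\subset\partial\Omega,$$
which involves no derivatives. In the plane, it is also equivalent to $\Delta\delta\le 1/(\delta+c\,\delta^2)$ for some $c>0$. For comparison, $\Delta\delta\le1/\delta$ holds in every planar open set, and exterior balls of radius $r$ give $\Delta\delta\le1/(\delta+r)$.

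Under the hypothesis of \cite{DS} we compute the best constant in \eqref{Ep} in terms of $r$ and the inradius $R$ (Theorem \ref{sharp}). It is that of a spherical shell, and it is the same for signed and for positive sources. For example,
$$\|\sigma\|_{L^\infty}\le\frac{(r+R)^d-r^d}{d\,r^{d-1}}\,\|f\|_{L^\infty},\qquad\text{and}\qquad \|\sigma\|_{L^2}\le\frac{2R}{\pi}\|f\|_{L^2}\ \text{ if $\Omega$ is convex}.$$

The proofs work on one transport ray at a time, and several of the tools come from earlier work. Formulas for $\sigma$ along the normals are classical in sandpile theory \cite{CC,CCCG,CM}, and a Steiner formula for arbitrary closed sets is in \cite{HLW}. We use Klartag's needle decomposition \cite{Kl}, which also covers signed sources. On a ray, \eqref{Ep} becomes a weighted Hardy inequality, and $W_p$ is a form of Muckenhoupt's quantity \cite{Mu} for it. The concavity of the weight allows us to test this inequality on constants only, uniformly in $p$. The optimal constant comes from a comparison argument in the spirit of \cite{Ka}, and from the Wirtinger inequality of \cite{FNT}.

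Section \ref{sec2} sets up the problem and expresses $\sigma$ along the rays. Section \ref{sec3} proves the characterization and Section \ref{sec4} gives the optimal constant. In Section \ref{sec5} we characterize the bounded sources $f\ge0$ for which $\sigma$ is bounded. Section \ref{sec6} extends the characterization, for $f\ge0$, to boundary costs and Riemannian metrics. Section \ref{sec7} contains the examples.

\section{Preliminaries}\label{sec2}

Throughout, $\Omega\subset\R^d$ is a nonempty bounded open set, with no regularity assumption. We set $n=d-1\ge1$, $\delta=\operatorname{dist}(\cdot,\R^d\setminus\Omega)$ and $R=\max\delta$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $p'$ for the conjugate exponent. The positive constants $c_d,C_d$ depend only on $d$.

\subsection{About the transport problem with a Dirichlet boundary}
Let $f=f^+-f^-\in L^1(\Omega)$. We minimize $\int|x-y|\dd\gamma$ among the finite positive measures $\gamma$ on $\overline\Omega\times\overline\Omega$ whose marginals, restricted to $\Omega$, are $f^+$ and $f^-$. The dual problem is
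\begin{equation}\label{dual}
\max\left\{\int_\Omega uf\dd x\ :\ u\in\operatorname{Lip}_1(\R^d),\ u=0\text{ outside }\Omega\right\}.
\end{equation}
Both problems have solutions and their values agree (see \cite{BB,D1}; this is Kantorovich duality on the metric space obtained by collapsing $\partial\Omega$ to a point). Consequently, if $\gamma$ and $u$ are optimal, then $u(x)-u(y)=|x-y|$ for $\gamma$-a.e.\ $(x,y)$. The transport density is the measure
\begin{equation}\label{sigma}
\sigma[f](A)=\int\haus^1(A\cap[x,y])\dd\gamma(x,y).
\end{equation}
If $f\ge0$, then $u=\delta$ and $\gamma=(\mathrm{id},P)_\#f$ are optimal. In particular, $\sigma[f]$ is additive and monotone on nonnegative sources.

\subsection{About the distance function}
The function $\delta$ is locally semiconcave in $\Omega$. By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, there is a Borel set $G\subset\Omega$ of full measure at whose points $\nabla\delta$ exists and is differentiable relative to its domain. Its derivative $D^2\delta$ is symmetric and gives the second order expansion of $\delta$. The set $G$ is a countable union of sets on which $\nabla\delta$ is Lipschitz \cite[3.1.8]{Fe}, so the area formula applies on $G$ to maps built from $\nabla\delta$.

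Let $x\in G$ and $e=\nabla\delta(x)$. Then $P(x)=x-\delta(x)e$, and $D^2\delta(x)e=0$ because $\nabla\delta$ is constant on $(P(x),x]$. We say that $\Omega$ has an \emph{exterior ball} of radius $\rho$ at $y\in\partial\Omega$ if some open ball $B(z,\rho)$ is disjoint from $\Omega$ and $|y-z|=\rho$. If this holds at $y=P(x)$, then $\delta\le|\cdot-z|-\rho$ in $\Omega$, with equality at $x$. Therefore
\begin{equation}\label{hess}
D^2\delta(x)\le\frac{\Id-e\otimes e}{\delta(x)+\rho}.
\end{equation}
Taking $z=P(x)$ shows that \eqref{hess} always holds with $\rho=0$. So the determinant in \eqref{W} is positive for $s<1$. It is log-concave in $s$, hence
$$W_\infty=\delta\sup_{0<s<1}\det(\Id-s\,\delta D^2\delta)^{-1}.$$
Moreover, $DP=\Id-e\otimes e-\delta D^2\delta$ is symmetric and nonnegative, it vanishes on $e$, and its determinant on $e^\perp$ is $J$.

\subsection{About transport rays}
Let $u$ be admissible in \eqref{dual}; note that $|u|\le\delta$. A \emph{ray} is a maximal open segment on which $u$ is affine with slope $1$. The rays are pairwise disjoint, $u$ is differentiable on them, their union is Borel, and their endpoints form a Lebesgue negligible set \cite{CFM,Kl}.

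The closure of a ray contains at most one point outside $\Omega$, since $u$ vanishes there. If the ray itself contains such a point, we cut it at that point and count the two halves as different rays. Every ray then lies in $\Omega$. We call it a \emph{boundary ray} if one endpoint is on $\partial\Omega$, and an \emph{inner ray} otherwise. We denote the union of the rays by $\T$ and write each of them as
$$I=\{x_t=x_0+te:\ 0<t<\tau\},\qquad |e|=1,$$
where $x_0\in\partial\Omega$ for a boundary ray. On a boundary ray $t=|u(x_t)|\le\delta(x_t)\le t$, so $\delta(x_t)=t$, $\nabla\delta(x_t)=e$ and $\tau\le R$. On an inner ray $\tau\le2R$. For $u=\delta$, all rays are boundary rays and $|\Omega\setminus\T|=0$.

The following is \cite[Theorem 1.4]{Kl} with $\kappa=0$ and $N=d$. Its conclusions are preserved when we cut the rays and normalize the measures.

\begin{proposition}\label{needle}
There are a finite measure $\nu$ on the set of rays and probability measures $\mu_I=h_I(t)\dd t$ on the rays, depending measurably on $I$, such that
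$$|A\cap\T|=\int\mu_I(A)\dd\nu(I)\qquad\text{for every measurable set }A.$$
For $\nu$-a.e.\ $I$, the function $h_I$ is smooth and positive on $(0,\tau)$, and $h_I^{1/n}$ is concave.
\end{proposition}

We usually write $h$ for $h_I$, and identify a function on $I$ with a function of $t$. Set
$$Hf(t):=\frac1{h(t)}\int_t^\tau f(s)h(s)\dd s.$$
By Fubini's theorem, for $f\in L^1(\mu_I)$ and bounded $\psi$,
\begin{equation}\label{adj}
\int\psi\,Hf\dd\mu_I=\int\phi f\dd\mu_I,\qquad\text{where }\phi(t)=\int_0^t\psi(s)\dd s.
\end{equation}

\begin{proposition}\label{repr}
Let $f\in L^1(\Omega)$ and let $u$ be optimal in \eqref{dual}. Then $\sigma[f]$ is absolutely continuous and does not depend on the optimal plan. It vanishes outside $\T$, and $\sigma[f]=|Hf|$ on a.e.\ ray. Moreover, $\int f\dd\mu_I=0$ on a.e.\ inner ray.
\end{proposition}

\begin{proof}
Let $\psi$ be a bounded Borel function, and let $c(I)$ be bounded, measurable and zero on boundary rays. Put $\varepsilon_I=\nabla u\cdot e=\pm1$. Define $\phi=0$ outside $\T$ and
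$$\phi(x_t)=c(I)+\varepsilon_I\int_0^t\psi(x_s)\dd s\qquad\text{on }I.$$
For $\gamma$-a.e.\ pair with $x\ne y$, the segment $[x,y]$ lies in the closure of an uncut ray. Those of the points $x,y$ that belong to $\Omega$ are not endpoints of this ray, because the marginals are absolutely continuous in $\Omega$. Thus $\phi(x)-\phi(y)=\int_{[x,y]}\psi\dd\haus^1$. This also holds if the segment crosses the cutting point, where $\phi$ tends to $0$ from both sides. Since $\phi=0$ on $\partial\Omega$, integration with respect to $\gamma$ and \eqref{adj} give
$$\int\psi\dd\sigma[f]=\int_\Omega\phi f\dd x=\int\left(c(I)\int f\dd\mu_I+\varepsilon_I\int\psi\,Hf\dd\mu_I\right)\dd\nu(I).$$
The choice $\psi=0$ proves the last assertion. The choice $c=0$ shows that the positive measure $\sigma[f]$ has density $\varepsilon_IHf$ on $\T$ and $0$ elsewhere.
\end{proof}

On boundary rays, the weight $h$ is determined by $\delta$.

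\begin{proposition}\label{jac}
On a.e.\ boundary ray, for a.e.\ $t\in(0,\tau)$ and all $s\in[0,t)$,
\begin{equation}\label{jacobi}
\det\big(\Id-sD^2\delta(x_t)\big)=\frac{h(t-s)}{h(t)}.
\end{equation}
In particular, $\Delta\delta(x_t)=h'(t)/h(t)$ and $J(x_t)=h(0^+)/h(t)$.
\end{proposition}

\begin{proof}
Fix $s>0$ and let $\Phi_s=\mathrm{id}-s\nabla\delta$. Let $A$ be a Borel subset of $G\cap\{\delta>s\}$ covered by boundary rays. On $A$ the map $\Phi_s$ sends $x_t$ to $x_{t-s}$, so it is injective. The area formula and Proposition \ref{needle} yield
$$\int_A\det(\Id-sD^2\delta)\dd x=|\Phi_s(A)|=\int\!\!\int_s^\tau 1_A(x_t)\,\frac{h(t-s)}{h(t)}\,h(t)\dd t\dd\nu(I).$$
As $A$ is arbitrary, \eqref{jacobi} holds almost everywhere for each rational $s$. Both sides are continuous in $s$, which proves \eqref{jacobi}. To conclude, differentiate at $s=0$, or let $s\to t$.
\end{proof}

\section{$L^p$ estimates via one-dimensional inequalities}\label{sec3}

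We first study a single ray, and then integrate with respect to $\nu$. In the next two lemmas, $\mu=h\dd t$ is a probability measure on $(0,\tau)$, with $h>0$ and $h^{1/n}$ concave. Concavity gives
\begin{equation}\label{double}
h(s)\le2^nh(t)\qquad\text{if } s\le t\le\tau/2\ \text{ or }\ \tau/2\le t\le s,
\end{equation}
and
\begin{equation}\label{hbounds}
h\le d/\tau\ \text{ on }(0,\tau),\qquad h\ge4^{-n}/\tau\ \text{ on }[\tau/4,3\tau/4].
\end{equation}
Indeed, $h^{1/n}$ lies above the tent function that vanishes at $0$ and $\tau$ and agrees with $h^{1/n}$ at any given point. This gives \eqref{double}, the bound $1=\int h\ge\tau\sup h/d$, and $h\ge4^{-n}\sup h\ge4^{-n}/\tau$ on the middle half.

Define
$$w_p(t)=t^{1/p'}\left(\int_0^t\Big(\frac{h(t)}{h(s)}\Big)^{p-1}\dd s\right)^{1/p},\qquad w_\infty(t)=t\sup_{0<s<t}\frac{h(t)}{h(s)}.$$
By Proposition \ref{jac}, $W_p(x_t)=w_p(t)$ almost everywhere on the boundary rays.

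\begin{lemma}\label{hardy}
Let $p,m\in[1,\infty]$ and $N=\|w_p\|_{L^m(\mu)}\in(0,\infty]$. Then
$$\|Hf\|_{L^p(\mu)}\le C_dN\|f\|_{L^p(\mu)},\qquad\|H1\|_{L^p(\mu)}\ge c_dN,\qquad N\ge c_d\tau.$$
\end{lemma}

\begin{proof}
By scaling we may assume $\tau=1$. We compare all the quantities with
$$A:=\big\|h^{-1}1_{(0,1/2)}\big\|_{L^p(\mu)}\ge\big\|h^{-1}1_{(0,1/2)}\big\|_{L^1(\mu)}=\tfrac12.$$
For finite $p$, this means $A^p=\int_0^{1/2}h^{1-p}$.

In the definition of $w_p(t)$, we have $h(t)/h(s)\le d/h(s)$ for $s<1/2$, and $h(t)/h(s)\le2^n$ for $1/2\le s\le t$. Hence $w_p\le dA+2^n\le C_dA$ everywhere. On $[1/2,3/4]$ we have $w_p\ge\frac12\,4^{-n}A$, and this interval has $\mu$-measure at least $4^{-d}$. So $c_dA\le N\le C_dA$, which also gives the third inequality.

For $t<1/2$ we have $H1(t)\ge\mu([1/2,3/4])/h(t)$. Thus $\|H1\|_{L^p(\mu)}\ge4^{-d}A$, which gives the second inequality.

For the first one, the bound $|Hf|\le\|f\|_{L^1(\mu)}/h$ shows that the $L^p(\mu)$ norm of $Hf$ on $(0,1/2)$ is at most $A\|f\|_{L^p(\mu)}$. For $t\ge1/2$, the measure $h(s)\dd s/h(t)$ on $(t,1)$ has mass at most $2^n$ by \eqref{double}. H\"older's inequality then gives
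$$|Hf(t)|^ph(t)\le2^{n(p-1)}\int_t^1|f|^ph\dd s,$$
or $|Hf(t)|\le2^n\|f\|_{L^\infty(\mu)}$ if $p=\infty$. So the norm of $Hf$ on $(1/2,1)$ is at most $2^n\|f\|_{L^p(\mu)}\le2^dA\|f\|_{L^p(\mu)}$.
\end{proof}

On inner rays the balance of mass gives a bound that does not depend on $h$. Let
$$\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}\quad(1<p<\infty),\qquad\pi_1=\pi_\infty=2.$$
Then $\pi_p=\pi_{p'}\ge2$, and $\pi_p$ is continuous on $[1,\infty]$.

\begin{lemma}\label{inner}
If $1\le p\le\infty$ and $\int f\dd\mu=0$, then $\|Hf\|_{L^p(\mu)}\le\dfrac{\tau}{\pi_p}\|f\|_{L^p(\mu)}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{FNT}, for a log-concave weight on $(0,\tau)$, a Lipschitz function $\phi$ and $1<p'<\infty$,
$$\inf_{c\in\R}\|\phi-c\|_{L^{p'}(\mu)}\le\frac\tau{\pi_{p'}}\|\phi'\|_{L^{p'}(\mu)}.$$
The same is obviously true for $p'=\infty$. Since $\int f\dd\mu=0$, we may replace $\phi$ by $\phi-c$ in \eqref{adj}, and the claim follows by duality for $p<\infty$. Letting $p\to\infty$ gives the remaining case.
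\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be any bounded open set, let $1\le p\le q\le\infty$, and let $1/m=1/p-1/q$. Then
\begin{equation}\label{twosided}
c_d\|W_p\|_m\le\sup_{f\ge0}\frac{\|\sigma[f]\|_p}{\|f\|_q}\le\sup_{f}\frac{\|\sigma[f]\|_p}{\|f\|_q}\le C_d\|W_p\|_m,
\end{equation}
where $f$ ranges over $L^q(\Omega)\setminus\{0\}$. If $W_p\notin L^m(\Omega)$, there is a nonnegative $f\in L^q(\Omega)$ with $\sigma[f]\notin L^p(\Omega)$. In particular, \eqref{Ep} holds if and only if $W_p\in L^\infty(\Omega)$.
\end{theorem}

\begin{proof}
We begin with the rays of $\delta$. Set $N(I)=\|W_p\|_{L^m(\mu_I)}$, so that $\|N\|_{L^m(\nu)}=\|W_p\|_m$. Let $f$ be equal to a constant $\psi(I)\ge0$ on each ray. Then $\sigma[f]=\psi(I)H1$ on $I$, and Lemma \ref{hardy} gives
\begin{equation}\label{test}
\|\sigma[f]\|_p\ge c_d\|\psi N\|_{L^p(\nu)},\qquad\|f\|_q=\|\psi\|_{L^q(\nu)}.
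\end{equation}
The supremum of $\|\psi N\|_{L^p(\nu)}$ over the unit ball of $L^q(\nu)$ is $\|N\|_{L^m(\nu)}$. This proves the first inequality in \eqref{twosided}. The same lemma gives $\delta\le\tau\le C_dN(I)$ on $I$, whence
\begin{equation}\label{deltaW}
\|\delta\|_m\le C_d\|W_p\|_m.
\end{equation}

Now take any $f\in L^q(\Omega)$ and use the rays of an optimal potential $u$. On a.e.\ boundary ray, Proposition \ref{repr} and Lemma \ref{hardy} give
$$\|\sigma[f]\|_{L^p(\mu_I)}\le C_d\|W_p\|_{L^m(\mu_I)}\|f\|_{L^q(\mu_I)},$$
where we used that $\mu_I$ is a probability measure and $p\le q$. On an inner ray, the set $\{|u|<\tau/8\}$ has length at most $\tau/4$. So $\delta\ge|u|\ge\tau/8$ on a subset of the middle half of $I$ of length at least $\tau/4$. By \eqref{hbounds}, $\tau\le C_d\|\delta\|_{L^m(\mu_I)}$. Lemma \ref{inner} then gives
$$\|\sigma[f]\|_{L^p(\mu_I)}\le C_d\|\delta\|_{L^m(\mu_I)}\|f\|_{L^q(\mu_I)}.$$
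Taking $L^p(\nu)$ norms and applying H\"older's inequality, we obtain $\|\sigma[f]\|_p\le C_d\|W_p+\delta\|_m\|f\|_q$. Together with \eqref{deltaW}, this is the last inequality in \eqref{twosided}.

Finally, if $W_p\notin L^m$, choose $f_k\ge0$ with $\|f_k\|_q\le2^{-k}$ and $\|\sigma[f_k]\|_p\ge k$. Then $f=\sum_kf_k$ belongs to $L^q$ and $\sigma[f]\ge\sigma[f_k]$ for all $k$.
\end{proof}

For $p<d'$, inequality \eqref{hess} with $\rho=0$ gives $W_p\le C_{d,p}\,\delta$, so \eqref{Ep} holds in every $\Omega$. For $p\ge d'$, the criterion can be compared with ball conditions. Suppose that \eqref{hess} holds at $x$ with some $\rho>0$, and put $a=\rho/(\delta+\rho)$. Then
$$\det(\Id-s\,\delta D^2\delta)\ge(1-s(1-a))^n,$$
with equality if \eqref{hess} is an equality. Integrating in $s$, we find $W_p(x)\le C_{d,p}\,\Theta_p(\delta(x),\rho)$, where
\begin{equation}\label{Theta}
\Theta_p(t,\rho)=\begin{cases}t\,(1+t/\rho)^{d-1-d/p}&\text{if }p>d',\\ t\,\big(1+\log(1+t/\rho)\big)^{1/d'}&\text{if }p=d'.\end{cases}
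\end{equation}
If \eqref{hess} is an equality, we also have $W_p(x)\ge c_{d,p}\,\Theta_p(\delta(x),\rho)$. This leads to the radii
$$\rho_p(t)=t^{\beta_p},\quad\beta_p=1+\frac1{d-1-d/p}\quad(d'<p\le\infty),\qquad\rho_{d'}(t)=\exp(-t^{-d'}).$$
In particular $\beta_\infty=d'$.

\begin{corollary}\label{balls}
Let $d'\le p\le\infty$.
\begin{itemize}
\item[(a)] Suppose that, for some $c>0$ and a.e.\ $x\in\Omega$, there is an exterior ball of radius $\rho_p(c\,\delta(x))$ at $P(x)$. Then \eqref{Ep} holds.
\item[(b)] If $d=2$, then \eqref{Ep} holds if and only if, for some $c>0$,
$$\Delta\delta\le\frac1{\delta+\rho_p(c\,\delta)}$$
a.e.\ in $\Omega$ or, equivalently, in the sense of distributions in $\Omega$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{Theta}, the function $\Theta_p(t,\rho_p(ct))$ is bounded on $(0,R]$. This proves (a). Conversely, $\Theta_p(t,\rho)\le M$ implies $\rho\ge M^{1-\beta_p}t^{\beta_p}$ if $p>d'$. If $p=d'$, it implies
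$$\rho\ge t\exp(-M^{d'}t^{-d'})\ge\exp\big(-(M^{d'}+1)t^{-d'}\big).$$
In both cases $\rho\ge\rho_p(ct)$, with $c$ depending only on $M$, $d$ and $p$.

Let $d=2$. Where $\Delta\delta\le0$ we have $W_p\le\delta$. At the other points of $G$, write $\Delta\delta=1/(\delta+\rho)$ with $\rho\ge0$, so that \eqref{hess} is an equality. Then $W_p$ is infinite if $\rho=0$, and comparable to $\Theta_p(\delta,\rho)$ otherwise. This proves (b) in the a.e.\ sense. The distributional inequality is equivalent to it because, by semiconcavity, the singular part of the measure $\Delta\delta$ is nonpositive.
\end{proof}

Two comments complete the picture.

\begin{remark}
Suppose that $\partial\Omega$ is $C^2$ near $P(x)$, with principal curvatures $\kappa_i$ counted positively where $\Omega$ is concave. Then $1/J(x)=\prod_i(1+\delta(x)\kappa_i)$. So $(E_\infty)$ asks for a bound on $t\prod_i(1+t\kappa_i)$ along the normals, up to the cut locus. Large curvatures are harmless where the normals are short.
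\end{remark}

\begin{remark}
The restriction $p\le q$ loses nothing, since no $\Omega$ satisfies $\|\sigma[f]\|_p\le C\|f\|_q$ with $q<p$. Indeed, \eqref{test} remains true for such exponents, with any $m$. The measure $\nu$ has no atoms, because a single ray is negligible. It is then enough to take for $\psi$ the indicators of smaller and smaller subsets of a set $\{N\ge\varepsilon\}$ of positive measure.
\end{remark}

\section{The optimal constant under an exterior ball condition}\label{sec4}

For $0<r\le\infty$ let $\omega(t)=(1+t/r)^n$. Denote by $K_p(r,R)$ the smallest constant $K$ such that
\begin{equation}\label{model}
\|\phi\|_{L^{p'}((0,R),\,\omega\dd t)}\le K\|\phi'\|_{L^{p'}((0,R),\,\omega\dd t)}\qquad\text{for all Lipschitz $\phi$ with }\phi(0)=0.
\end{equation}
By \eqref{adj}, this is the norm on $L^p((0,R),\omega\dd t)$ of the operator $H$ associated with the weight $\omega$. In particular,
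$$K_1(r,R)=R,\qquad K_\infty(r,R)=\int_0^R\omega\dd t,\qquad K_p(\infty,R)=\frac{2R}{\pi_p}.$$
The last value is, by reflection at $t=R$, the classical Poincar\'e constant of an interval of length $2R$ (see \cite{FNT}). For $1<p<\infty$ and $r<\infty$, the number $K_p^{-p'}$ is the first radial eigenvalue of the $p'$-Laplacian in $\{r<|x|<r+R\}$, with Dirichlet condition on the inner sphere and Neumann condition on the outer one.

\begin{theorem}\label{sharp}
Let $\Omega$ have inradius $R$, and suppose that
\begin{equation}\label{lap}
\Delta\delta\le\frac{d-1}{r+\delta}\qquad\text{a.e.\ in }\Omega.
\end{equation}
This holds if $\Omega$ has an exterior ball of radius $r$ at every boundary point, and it holds with $r=\infty$ if $\Omega$ is convex. Then, for all $1\le p\le\infty$ and all $f\in L^p(\Omega)$,
$$\|\sigma[f]\|_p\le K_p(r,R)\,\|f\|_p.$$
The constant cannot be lowered, even for $f\ge0$, when $\Omega=\{r<|x|<r+2R\}$ or, for $r=\infty$, when $\Omega=(-R,R)\times(-2R,2R)^{d-1}$.
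\end{theorem}

\begin{proof}
The two sufficient conditions for \eqref{lap} follow from \eqref{hess}. Write $K=K_p(r,R)$.

We claim that \eqref{model} remains true, with the same $K$, for every weight $h$ on $(0,\tau)$ such that $\tau\le R$ and $h/\omega$ is nonincreasing. This is obvious if $p'=\infty$. Otherwise, we apply \eqref{model} to $t\mapsto\phi(\min\{t,a\})$ and get
$$\int_0^a|\phi|^{p'}\omega\dd t\le K^{p'}\int_0^a|\phi'|^{p'}\omega\dd t\qquad(0<a\le\tau).$$
There is a positive measure $\lambda$ on $(0,\tau]$ such that $h/\omega=\int1_{(0,a)}\dd\lambda(a)$ a.e. Integrating with respect to $\lambda$ proves the claim. The choice $h=1$, $\tau=R$ shows in particular that $2R/\pi_p\le K$.

Consider the rays of an optimal potential for $f$. On a.e.\ boundary ray, Proposition \ref{jac} and \eqref{lap} give $h'/h\le\omega'/\omega$. So the claim and \eqref{adj} yield
$$\|Hf\|_{L^p(\mu_I)}\le K\|f\|_{L^p(\mu_I)}.$$
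On a.e.\ inner ray the same inequality follows from Lemma \ref{inner}, since $\tau/\pi_p\le2R/\pi_p\le K$. We conclude by Proposition \ref{repr}, taking $L^p(\nu)$ norms.

In the shell, the rays of $\delta$ issued from the inner sphere have length $R$ and weight proportional to $\omega$. Take $f\ge0$ depending only on $t$ on these rays, and zero elsewhere. Then $\|\sigma[f]\|_p/\|f\|_p$ is the quotient $\|Hf\|/\|f\|$ in $L^p((0,R),\omega\dd t)$. Its supremum over $f\ge0$ is $K$, because $H$ is a positive operator. For the box, use in the same way the parallel rays that fill $(-R,0)\times(-R,R)^{d-1}$.
\end{proof}

\begin{remark}
Theorem \ref{main}, applied to the shell, shows that for $p\ge d'$ the constant $K_p(r,R)$ is comparable to $\Theta_p(R,r)$, up to factors depending on $d$ and $p$.
\end{remark}

\section{For the projection, a bounded density on $\partial\Omega$ is the right condition}\label{sec5}

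An example in \cite[Section 4]{DS} shows that a bounded source, sent to a prescribed target with bounded density with respect to $\haus^{d-1}$ on $\partial\Omega$, may have an unbounded transport density. We show that this never happens when the target is the projection of the source, whatever the domain. The converse holds too; its proof uses the estimate on small balls from that example.

\begin{theorem}\label{infty}
Let $\Omega$ be any bounded open set and let $0\le f\in L^\infty(\Omega)$. Let $\Lambda\in[0,\infty]$ be the infimum of the finite constants $C>0$ such that $P_\#f(F)\le C\haus^{d-1}(F)$ for all Borel sets $F\subset\partial\Omega$. Then
$$c_d\,\Lambda\le\|\sigma[f]\|_\infty\le2^{d-1}\max\{\Lambda,\,R\|f\|_\infty\}.$$
Consequently, the following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ satisfies $(E_\infty)$;
\item[(ii)] $|P^{-1}(F)|\le C\haus^{d-1}(F)$ for some $C>0$ and all Borel sets $F\subset\partial\Omega$;
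\item[(iii)] $\det(\Id-\delta D^2\delta)\ge c\,\delta$ a.e.\ in $\Omega$, for some $c>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\sigma=\sigma[f]$. If $P(x)\in B(y,\rho)$ and $x\notin B(y,2\rho)$, the segment $[x,P(x)]$ has length at least $\rho$ inside $B(y,2\rho)$. By \eqref{sigma},
$$P_\#f(B(y,\rho))\le\frac{\sigma(B(y,2\rho))}\rho+\int_{B(y,2\rho)\cap\Omega}f\dd x\le C_d\,\rho^n\big(\|\sigma\|_\infty+\rho\|f\|_\infty\big).$$
Using coverings by sets of small diameter, we deduce $\Lambda\le C_d\|\sigma\|_\infty$.

For the other inequality, assume $\Lambda<C<\infty$. Let $A\subset G$ be compact and set $A_t=A\cap\{\delta=t\}$. On a segment $[x,P(x)]$, the function $\delta$ is an arc length parameter. If the segment meets $A_t$, then $P(x)\in P(A_t)$. Thus \eqref{sigma} and Fubini's theorem give
$$\sigma(A)\le\int_0^RP_\#f(P(A_t))\dd t,\qquad\text{with}\quad P_\#f(P(A_t))\le C\,\haus^n(P(A_t)).$$
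For a.e.\ $t$ the set $A_t$ is countably $\haus^n$-rectifiable \cite[3.2.15]{Fe}. The Jacobian of $DP$ on any hyperplane is at most $J$, by the description of $DP$ in Section \ref{sec2}. The area formula therefore gives $\haus^n(P(A_t))\le\int_{A_t}J\dd\haus^n$. Since $|\nabla\delta|=1$, the coarea formula yields $\sigma(A)\le C\int_AJ\dd x$. Letting $C\to\Lambda$, we get
$$\sigma\le\Lambda J\qquad\text{a.e.\ in }\Omega.$$
On the first half of a ray, $J(x_t)=h(0^+)/h(t)\le2^n$ by \eqref{double}. On the second half, \eqref{double} gives $\sigma=Hf\le2^n\tau\|f\|_\infty$ directly. This proves the upper bound.

By Theorem \ref{main}, (i) is equivalent to (iii), and it suffices to check (i) for $f\ge0$. For such $f$ we have $\sigma[f]\le\|f\|_\infty\,\sigma[1]$. So (i) means that $\sigma[1]$ is bounded, which is (ii) by the first part.
\end{proof}

\section{Boundary costs and Riemannian metrics}\label{sec6}

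We now turn to the export problems of \cite{D1,D2}. Let $M$ be a smooth, complete, connected Riemannian manifold of dimension $d\ge2$, with distance $\mathsf d$ and $\mathrm{Ric}\ge-nk^2$, where $k\ge0$. Let $\Omega\subset M$ be a relatively compact open set with nonempty boundary and diameter $L$. Mass leaving at $y\in\partial\Omega$ pays a cost $g(y)$, and we assume $|g(y)-g(y')|<\mathsf d(y,y')$ for $y\ne y'$. Set
$$u(x)=\min_{y\in\partial\Omega}\{\mathsf d(x,y)+g(y)\}.$$
For a.e.\ $x\in\Omega$ the minimizer $T(x)$ is unique, and so is the minimizing geodesic from $x$ to $T(x)$. Let $\ell(x)$ be its length. For $f\ge0$, define $\sigma[f]$ by \eqref{sigma}, with these geodesics and $\gamma=(\mathrm{id},T)_\#f$.

The function $u$ is locally semiconcave in $\Omega$, so $\nabla u$ is differentiable a.e. Let $j(x,s)$ be the absolute value of the Jacobian of $x\mapsto\exp_x(-s\nabla u(x))$. In $\R^d$, this is $|\det(\Id-sD^2u(x))|$. Set
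$$W_p(x)=\ell(x)\left(\int_0^1j(x,s\ell(x))^{1-p}\dd s\right)^{1/p},\qquad W_\infty(x)=\ell(x)\sup_{0<s<1}j(x,s\ell(x))^{-1}.$$

\begin{theorem}\label{riem}
In this setting, for $1\le p\le q\le\infty$ and $1/m=1/p-1/q$,
$$c\,\|W_p\|_m\le\sup_{f\ge0}\frac{\|\sigma[f]\|_p}{\|f\|_q}\le C\,\|W_p\|_m,$$
where $c,C>0$ depend only on $d$ and $kL$.
\end{theorem}

\begin{proof}
The endpoint of a ray of $u$ where $u$ is smallest lies on $\partial\Omega$; otherwise, a geodesic from it to a minimizer would extend the ray. The closed ray contains no other point of $\partial\Omega$, because $u=g$ there. So the rays that meet $\Omega$ lie in $\Omega$, cover almost all of it, and have length at most $L$. On them, $T(x_t)=x_0$ and $\ell(x_t)=t$.

By \cite[Theorem 1.4]{Kl}, Proposition \ref{needle} holds for the Riemannian volume, except that $v=h^{1/n}$ now satisfies $v''\le k^2v$. Fubini's theorem gives $\sigma[f]=Hf$. The proof of Proposition \ref{jac}, with $\Phi_s=\exp(-s\nabla u)$, gives $j(x_t,s)=h(t-s)/h(t)$. Hence $W_p(x_t)=w_p(t)$ as before.

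Let $\theta=kL/\sinh(kL)$, with $\theta=1$ if $k=0$. Comparison with the solutions of $y''=k^2y$ shows that
$$v(\lambda a+(1-\lambda)b)\ge\theta\big(\lambda v(a)+(1-\lambda)v(b)\big)\qquad\text{for }a,b\in(0,\tau),\ \lambda\in[0,1].$$
The concave envelope $\hat v$ of $v$ thus satisfies $\theta\hat v\le v\le\hat v$. Replace $h$ by the normalization of $\hat v^n$. This changes $w_p$, the $L^p(\mu)$ norms and $Hf$ (for $f\ge0$) by factors controlled by $\theta^{-n}$. So Lemma \ref{hardy} holds with constants depending on $d$ and $kL$. The proof of Theorem \ref{main} now applies, with boundary rays only.
\end{proof}

In particular, a one-sided bound $\Delta u\le B$ a.e., with $B\ge0$, is enough for all the $L^p$ estimates. It gives $h'/h\le B$, and hence $W_p\le Le^{BL}$.

\section{The exterior ball condition is not necessary, but H\"older regularity is not enough}\label{sec7}

We return to $\R^d$ without boundary costs. The first example shows that the exponent $\beta_p$ in Corollary \ref{balls} is optimal in every dimension.

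\begin{example}
Fix $\beta>1$. For $k\ge1$ let $t_k=4^{-k}$, $z_k=t_k(1,\dots,1)$ and $r_k=t_k^\beta/8$. Consider
$$\Omega=(0,1)^d\setminus\bigcup_{k\ge1}\overline B(z_k,r_k).$$
This set has no uniform exterior ball. We claim that, for $p>d'$, it satisfies \eqref{Ep} if and only if $\beta\le\beta_p$.

If $P(x)$ lies on the $k$-th sphere, then $|x|\le\delta(x)+2\sqrt d\,t_k$. Since also $\delta(x)\le\min_ix_i\le|x|/\sqrt d$, we get $\delta(x)\le C_dt_k$. So there is an exterior ball of radius $c\,\delta(x)^\beta$ at $P(x)$. On the faces of the cube there are exterior balls of any radius. Hence Corollary \ref{balls}(a) applies when $\beta\le\beta_p$.

Conversely, on the shell $\{t_k/16<|x-z_k|-r_k<t_k/8\}$ we have $\delta=|x-z_k|-r_k$. There \eqref{hess} is an equality with $\rho=r_k$, and so $W_p\ge c\,t_k^{1-(\beta-1)(d-1-d/p)}$. This is unbounded in $k$ when $\beta>\beta_p$.

Since $\beta_p$ is strictly decreasing in $p$, every $p_0\in(d',\infty]$ is the largest admissible exponent for one of these sets.
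\end{example}

\begin{example}
Let $\varphi(x)=2|x|+x^2\sin(1/x)$ and
$$\Omega=\{(x,y)\in\R^2:\ \varphi(x)<y<1/4\}.$$
We have $|x|\le\varphi(x)\le3|x|$. For $0<|x|\le1/4$ we also have $1/2\le\varphi'(x)\operatorname{sgn}x\le4$, so $\Omega$ is a Lipschitz domain. It has no uniform exterior ball, because $\varphi''(x_k)=2-x_k^{-2}\to-\infty$ at $x_k=(2\pi k+\pi/2)^{-1}$.

Nevertheless, $\Omega$ satisfies \eqref{Ep} for every $p\in[1,\infty]$. Indeed, $|\varphi''(x)|\le5x^{-2}$ for $0<|x|\le1$, so there is an exterior disc of radius $cx^2$ at $(x,\varphi(x))$. The inclusion $\Omega\subset\{y>|x|\}$ gives $\delta(z)\le|z|/\sqrt2$. If $P(z)=(x,\varphi(x))$, then $|z|\le\delta(z)+4|x|$, and hence $\delta(z)\le C|x|$. On the top side there are exterior discs of any radius. So there is always an exterior disc of radius $c\,\delta(z)^2$ at $P(z)$, and Corollary \ref{balls}(a) applies for all $p\ge2$.
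\end{example}

\begin{example}
Let $\Omega$ be a polyhedron, not necessarily convex. Up to a negligible set, it is a finite union of open sets on each of which $\delta$ is the distance to an affine subspace. If this subspace has codimension $k$, the determinant in \eqref{W} equals $(1-s)^{k-1}$. Let $k$ be the largest codimension that occurs. If $k=1$, then \eqref{Ep} holds for all $p$. Otherwise it holds exactly for $p<k/(k-1)$. For a nonconvex polygon, this means $p<2$.
\end{example}

\begin{example}
There is a domain of class $C^{1,\alpha}$ for every $\alpha<1$ such that $\sigma[1]\notin L^{d'}$.

Take a negligible Cantor set $E\subset[0,1]$ carrying a probability measure whose distribution function $F$ is $\alpha$-H\"older for all $\alpha<1$. Then $F(E)=[0,1]$. The function
$$\varphi(x')=\sum_{i=1}^n\int_0^{x_i}F(s)\dd s,\qquad x'\in\R^n,$$
is convex. Choose a bounded domain $\Omega$, of class $C^{1,\alpha}$ for all $\alpha<1$, that coincides with $\{x_d<\varphi(x')\}$ near the graph of $\varphi$ over $[0,1]^n$. Near this graph, $P$ is the projection onto the convex epigraph of $\varphi$, so it is Lipschitz.

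For small $t_0$, let $Z$ be the union of the inner normal segments of length $t_0$ issued from the graph over $E^n$. Since $\nabla\varphi(E^n)=[0,1]^n$, their directions fill a subset of the sphere of positive measure. For $0<t<t_0$, the map $\nabla\delta=(\mathrm{id}-P)/t$ is Lipschitz on $Z\cap\{\delta=t\}$, and its image is this set of directions. Hence $\haus^n(Z\cap\{\delta=t\})>0$, and $|Z|>0$ by the coarea formula.

On $Z$, the first $n$ components of $P$ take values in the negligible set $E$, so their gradients vanish a.e.\ on $Z$. The last component is a $C^1$ function of the others. Thus $DP=0$, that is, $\delta D^2\delta=\Id-e\otimes e$, a.e.\ on $Z$. The determinant in \eqref{W} is then $(1-s)^n$, and $W_{d'}=\infty$ a.e.\ on $Z$. Theorem \ref{main} with $q=\infty$ provides a bounded $f\ge0$ with $\sigma[f]\notin L^{d'}$. By monotonicity, $\sigma[1]\notin L^{d'}$.
\end{example}

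\begin{thebibliography}{99}
\bibitem{BB} G. Bouchitt\'e, G. Buttazzo, Characterization of optimal shapes and masses through Monge--Kantorovich equation, \emph{J. Eur. Math. Soc.} 3 (2001), 139--168.
\bibitem{CFM} L. Caffarelli, M. Feldman, R. McCann, Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs, \emph{J. Amer. Math. Soc.} 15 (2002), 1--26.
\bibitem{CC} P. Cannarsa, P. Cardaliaguet, Representation of equilibrium solutions to the table problem for growing sandpiles, \emph{J. Eur. Math. Soc.} 6 (2004), 435--464.
\bibitem{CCCG} P. Cannarsa, P. Cardaliaguet, G. Crasta, E. Giorgieri, A boundary value problem for a PDE model in mass transfer theory: representation of solutions and applications, \emph{Calc. Var. Partial Differential Equations} 24 (2005), 431--457.
\bibitem{CM} G. Crasta, A. Malusa, A nonhomogeneous boundary value problem in mass transfer theory, \emph{Calc. Var. Partial Differential Equations} 44 (2012), 61--80.
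\bibitem{DEP} L. De Pascale, L. C. Evans, A. Pratelli, Integral estimates for transport densities, \emph{Bull. London Math. Soc.} 36 (2004), 383--395.
\bibitem{DP} L. De Pascale, A. Pratelli, Regularity properties for Monge transport density and for solutions of some shape optimization problem, \emph{Calc. Var. Partial Differential Equations} 14 (2002), 249--274.
\bibitem{D1} S. Dweik, Optimal transportation with boundary costs and summability estimates on the transport density, \emph{J. Convex Anal.} 25 (2018), 135--160.
\bibitem{D2} S. Dweik, Summability of the transport density in the import-export transport problem with Riemannian cost, \emph{Discrete Contin. Dyn. Syst.}, accepted 2023; cvgmt.sns.it/paper/5369.
\bibitem{DS} S. Dweik, F. Santambrogio, Summability estimates on transport densities with Dirichlet regions on the boundary via symmetrization techniques, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1167--1180; arXiv:1606.00705.
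\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{FNT} V. Ferone, C. Nitsch, C. Trombetti, A remark on optimal weighted Poincar\'e inequalities for convex domains, \emph{Rend. Lincei Mat. Appl.} 23 (2012), 467--475; arXiv:1207.0680.
\bibitem{HLW} D. Hug, G. Last, W. Weil, A local Steiner-type formula for general closed sets and applications, \emph{Math. Z.} 246 (2004), 237--272.
\bibitem{Ka} A. Kasue, On a lower bound for the first eigenvalue of the Laplace operator on a Riemannian manifold with boundary, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984), 31--44.
\bibitem{Kl} B. Klartag, Needle decompositions in Riemannian geometry, \emph{Mem. Amer. Math. Soc.} 249 (2017), no.~1180; arXiv:1408.6322.
\bibitem{Mu} B. Muckenhoupt, Hardy's inequality with weights, \emph{Studia Math.} 44 (1972), 31--38.
\bibitem{San} F. Santambrogio, Absolute continuity and summability of transport densities: simpler proofs and new estimates, \emph{Calc. Var. Partial Differential Equations} 36 (2009), 343--354.
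\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}
\end{document}
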